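\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exam}{Example}

\title{A general product formula for lozenge tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a genus $g\geq 0$ to a region of the triangular lattice by counting
its pairs of collinear sides. We prove that the number of lozenge tilings of
every region of genus zero is an explicit product of hyperfactorials. This
gives a common explanation of MacMahon's formula and many of its
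generalisations, and it produces new formulas. For arbitrary regions, the
number of tilings is such a product times a factor which depends on at most
$24g$ parameters, however many sides there are. The proof encodes a region by
three flags and then runs Katz's algorithm for rigid differential equations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
A \emph{lozenge} is the union of two adjacent unit triangles of the triangular
lattice. The lozenge tilings of a region $R$ are the perfect matchings of its
dual graph, and their number $M(R)$ is a determinant. Occasionally this
determinant collapses to a product. With $\HH(n)=0!\,1!\cdots(n-1)!$,
MacMahon's theorem~\cite{Mac} says that the hexagon with sides $a,b,c,a,b,c$ has
\begin{equation}\label{macmahon}
\frac{\HH(a)\HH(b)\HH(c)\HH(a+b+c)}{\HH(a+b)\HH(a+c)\HH(b+c)}
\end{equation}
tilings. Much of the exact theory of random tilings rests on products of this
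kind. A recent instance is Krattenthaler's $1/3$-phenomenon~\cite{Kra}, proved
by Sch\"onfelder~\cite{Sch}: if one lozenge is fixed near the centre of an
almost regular hexagon, the number of tilings is a third of \eqref{macmahon}
plus a rational function times a second product.

Such formulas are fragile. Removing the lozenge in one corner of the regular
hexagon of side $3$ turns $980=2^2\cdot5\cdot7^2$ into $805=5\cdot7\cdot23$.
On the other hand, some far more complicated regions do have product formulas.
Examples are trapezoids with any number of dents~\cite{CLP}, hexagons with a
bowtie~\cite{CK}, a shamrock~\cite{Lai1} or three bowties~\cite{Lai2} removed
from the boundary, and doubly-intruded hexagons~\cite{CL}. For other regions,
certain ratios of tiling numbers are products~\cite{Byu,CLR,Con}. These results
were obtained one family at a time, often by guessing the answer and verifying
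it by Kuo's condensation~\cite{Kuo}.

This leaves two basic questions. Which feature of a region is responsible for
a product formula? And can the formula be read off from the region? We give a
sufficient condition which applies to arbitrary regions, together with a rule
which writes down the product.

\subsection{Setup and main results}
We work in the plane $u_1+u_2+u_3=0$. The lattice line of \emph{direction}
$p\in\{1,2,3\}$ and \emph{position} $\lambda\in\Z$ is $\{u_p=\lambda\}$. A
\emph{region} $R$ is a finite set of unit triangles which is connected through
common edges. It may have holes. Its sides and corners are those of the surface
$\bar R$ obtained by gluing the triangles along common edges. Thus two parts of
$R$ which merely touch at a point have separate corners there.

Throughout, we assume that $R$ has a tiling and has no corner of $60^\circ$.
The second assumption is harmless. Such a corner forces a lozenge, which we may
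remove, treating the resulting components separately.

\begin{defin}
The \emph{multiplicity} $m_\ell$ of a lattice line $\ell$ is the number of
sides of $R$ on $\ell$ plus the number of $240^\circ$ corners bisected by
$\ell$. We call $\ell$ a \emph{side line} if $m_\ell>0$. We shall see that the
multiplicities have the same sum $d$ in each direction. The \emph{genus} of
$R$ is
\[g=\binom{d-1}{2}-\sum_\ell\binom{m_\ell}{2}.\]
\end{defin}

The product is generated by the following procedure. For each direction $p$,
list the side lines by decreasing multiplicity, breaking ties by increasing
position. Let $\lambda_{p,i}$ and $m_{p,i}$ be the position and multiplicity of
the $i$-th entry. Apply the following moves for as long as possible.
\begin{itemize}
\item[(S)] If $c=m_{p,i}-m_{p,i-1}>0$, record the factor
$\HH(|\lambda_{p,i}-\lambda_{p,i-1}|)^c$ and swap the two entries.
\item[(K)] If (S) does not apply, $d\geq2$ and
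$c=m_{1,1}+m_{2,1}+m_{3,1}-d>0$, put
$\kappa=\lambda_{1,1}+\lambda_{2,1}+\lambda_{3,1}$ and record
$\HH(|\kappa|)^c$. Subtract $c$ from $d$ and from each $m_{p,1}$. Subtract
$\kappa$ from $\lambda_{1,1}$ and $\lambda_{2,1}$, and add $\kappa$ to all
$\lambda_{3,i}$ with $i\geq2$.
\end{itemize}
Entries whose multiplicity drops to zero stay in the lists. We shall see that
the procedure terminates. We set
\begin{equation}\label{Pi}
\Pi(R)=\frac{\text{product of the recorded factors}}
{\prod_{\{\ell,\ell'\}}\HH(|\lambda_\ell-\lambda_{\ell'}|)^{\min(m_\ell,m_{\ell'})}},
\end{equation}
where $\{\ell,\ell'\}$ runs over the pairs of distinct parallel side lines of
$R$.

\begin{thm}[\textsc{The product formula}]\label{main}
Every region has genus $g\geq0$. If $g=0$, then $M(R)=\Pi(R)$.
\end{thm}

\begin{exam}
For the hexagon we have $d=2$, and the lists of positions are $(0,b+c)$,
$(0,a+c)$ and $(-a-b-c,-c)$. Move (K) records $\HH(a+b+c)$. Three swaps then
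record $\HH(a)$, $\HH(b)$ and $\HH(c)$. This is \eqref{macmahon}.

The other product formulas quoted above also have genus zero. The bowtie has
multiplicities $(2,1,1)$ in each direction, and the three bowties have
$(4,2,1,1)$ in each direction. The shamrock has $(3,2,1)$, $(3,1,1,1)$,
$(3,1,1,1)$. A hexagon with $k$ dents in one side, or a doubly-intruded hexagon
with $k$ triangles, has $d=k+2$ and $\binom{k+1}2$ collinear pairs of sides. In
contrast, the region with $805$ tilings has $d=3$ and genus one.
\end{exam}

\begin{exam}
Here is a family with seven parameters which we have not found in the
literature. Let $a,b,e,f,m,x,y$ be positive integers, and put $c=e+f$,
$n=a+b+c$ and $s=m+n+x+y$. Take a hexagon of height $m+n$. Divide its bottom
side, from left to right, into pieces of lengths $y,b,c,a,x$, and its top side
into pieces of lengths $y+f,m,x+e$. Cut out triangular dents on the pieces $b$,
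$a$ and $m$. The top side is placed so that the tip of its dent is the apex of
the equilateral triangle erected on the three pieces $b,c,a$ together.

With exponents denoting multiplicities, the side lines are
\[\{0^2,\,-a-c,\,-n-y,\,m+x+e\},\quad\{0^2,\,-b-c,\,-n-x,\,m+y+f\},\quad
\{n^3,\,(-m)^2\}.\]
So $d=5$ and $g=0$, and Theorem~\ref{main} gives
\[M(R)=\frac{\HH(n)^2\,\HH(m)\,\HH(m+c)\,\HH(s)\,\HH(s+c)}{\HH(m+n)^2}\;
\Theta(a,e,x)\,\Theta(b,f,y),\]
where
\begin{align*}
\Theta(a,e,x)={}&\frac{\HH(a)\HH(e)\HH(x)\HH(a+e+x)}{\HH(a+c)\HH(a+x)\HH(n+x)}\\
&\cdot\frac{\HH(m+a+c+x)\HH(m+n+e+x)}{\HH(m+e+x)\HH(m+a+c+e+x)\HH(s+e)}.
\end{align*}
If all seven parameters are $1$, this equals $3600$. So does the lattice path
determinant $\det\binom{5}{j-i}$ with $i\in\{-5,-3,-2,0\}$ and
$j\in\{-2,-1,1,2\}$.
\end{exam}

The product $\Pi(R)$ is meaningful in every genus. Colour the unit triangles
white and black according to their orientation. Let $\partial_wR$ be the union
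of the boundary edges of $\bar R$ which belong to white triangles. Two regions
have the \emph{same shape} if their side lines correspond, in order, and some
homeomorphism $\bar R\to\bar R'$ preserves
\begin{itemize}
\item the white boundary $\partial_w$,
\item the part $\{u_p\geq\lambda\}$, for each side line $\{u_p=\lambda\}$,
\item the parity of the number of unit triangles in each hole.
\end{itemize}
For such regions the procedure makes the same moves. The \emph{reduced
parameters} of $R$ are the final positions of the entries of positive
multiplicity, taken up to translations of the plane. They are linear forms in
the original positions.

\begin{thm}[\sc{Reduction in arbitrary genus}]\label{general}
Among regions of the same shape, $M(R)/\Pi(R)$ depends only on the reduced
parameters. At most $24g$ of these are independent, and at most eight if $g=1$.
\end{thm}

For instance, remove a shamrock~\cite{CK}, or a fern~\cite{Ciu} with any number
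of lobes, from an arbitrary position in the interior of a hexagon. The genus is
one, and the procedure ends with multiplicities $(1,1,1)$ in each direction.
Only six parameters remain.

We do not prove a converse of Theorem~\ref{main}. Any converse would have to
concern families whose side lines move independently, because product formulas
do occur in genus one for specially placed holes~\cite{CEKZ}.

Our proof draws on several earlier ideas. Kenyon and Okounkov~\cite{KO} attach
a plane curve of degree $d$ to a polygon with $3d$ sides. Our $g$ is the genus
formula for such a curve with a point of multiplicity $m_\ell$ for each side
line. Okounkov and Rains~\cite{OR} relate moving the sides to discrete
Painlev\'e equations, and Cook and Nagel~\cite{CN} relate tilings to syzygies
of monomials. The moves (S) and (K) are Katz's algorithm for rigid local
systems~\cite{Kat}, in the form given by Crawley-Boevey~\cite{CB}. They are the
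simple reflections of a Kac--Moody root system, which for the hexagon is $D_4$.
Oshima~\cite{Osh} used this algorithm to write connection coefficients of rigid
equations as products of gamma functions. He also showed that it has finitely
many terminal types for each index of rigidity, up to multiples. What we add is
the passage from an arbitrary region to such a system, and the exact effect of
each move on the number of tilings.

In Section~2 we replace the region by three flags. In Section~3 we deform the
flags to a differential equation and compute how a certain determinant changes
under one move. In Section~4 we iterate the moves and prove both theorems.

\section{Tilings, vector bundles and flags}

\begin{nota}
Let $\omega=e^{2\pi i/3}$ and $(z_1,z_2,z_3)=(0,1,-\omega)$. The differences
$z_p-z_q$, $p\neq q$, are units of $\Z[\omega]$. We write $t_p=t-z_p$.
\end{nota}

Let $V$ be a free $\Z$-module with three finite decreasing filtrations
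$(F_p^k)_{k\in\Z}$ whose graded pieces are free. After extending scalars to
$\Z[\omega]$, we define
\begin{equation}\label{Delta}
\Delta\colon\ \bigoplus_p\bigoplus_{k\geq1}F_p^k\longrightarrow
\bigoplus_p\bigoplus_{k\leq0}V/F_p^k .
\end{equation}
Given $(f_{p,k})$, form the rational function $f=\sum f_{p,k}t_p^{-k}$. The
$(p,k)$-component of the image is the coefficient of $t_p^{-k}$ in the
expansion of $f$ at $z_p$.

\begin{prop}\label{flags}
To each region $R$ one can attach such a module $V$ with the following
properties.
\begin{itemize}
\item[(i)] The rank of $F_p^k/F_p^{k+1}$ is the multiplicity of $\{u_p=k\}$.
Hence $V$ has rank $d$. Moreover $\sum_\ell m_\ell\lambda_\ell=0$.
\item[(ii)] Over every field, the only endomorphisms of $V$ which preserve the
three filtrations are the scalars.
\item[(iii)] $M(R)=|\det\Delta|$.
\item[(iv)] For regions of the same shape there is an isomorphism of the
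modules which matches the filtration steps of corresponding side lines.
\end{itemize}
\end{prop}

The construction follows Klyachko's description of toric vector
bundles~\cite{Kly}, and part (iv) is suggested by~\cite{FLTZ}. We use one
standard fact \cite[Ch.~II, Lem.~4.1.3]{OSS}. Suppose that a complex
$\mathcal O(-1)^a\to\mathcal O^b\to\mathcal O(1)^c$ on $\mathbb P^2$ is
injective on the left and surjective on the right in every fibre. Then every
endomorphism of its middle cohomology lifts uniquely to the complex. The proof
uses only the vanishing of cohomology groups of line bundles and is valid over
any field.

\begin{proof}
We index lattice points, white triangles and black triangles by the triples
$u\in\Z^3$ with sum $0$, $-1$ and $1$, respectively. With unit vectors
$\mathbf e_p$, a white triangle $w$ has the vertices $w+\mathbf e_p$, and a
black triangle $b$ has the vertices $b-\mathbf e_p$. A triangle has an edge on
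the line $\{u_p=k\}$ exactly if its $p$-th coordinate is $k$. Let $\mathsf W$
and $\mathsf B$ be the sets of white and black triangles of $R$.

Choose signs $\sigma(w,b)$ on the edges of the dual graph such that their
product around each bounded face is $(-1)^h$, where $h$ is the number of
missing unit triangles inside that face. A honeycomb cycle of length $2j$
encloses a number of triangles congruent to $j+1$ modulo $2$. A cycle in the
superposition of two tilings encloses an even number of triangles of $R$, so
its product of signs is $(-1)^{j+1}$. As usual, it follows that all tilings
contribute to $\det\sigma$ with the same sign.

For a lattice point $v$ and $w=v-\mathbf e_p\in\mathsf W$, put
\[\partial_vw=\sigma(w,b^+)\,b^+-\sigma(w,b^-)\,b^-,\qquad
b^\pm=v+\mathbf e_{p\pm1},\]
where indices are taken modulo $3$ and triangles outside $R$ are omitted. Let
$C_v$ be the span of these elements. Up to signs, $\partial_v$ is the incidence
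matrix of a union of paths or of a cycle. So its rank is the same over every
field. An interior point gives rank $2$, and a boundary sector of $j$ triangles
contributes $\lfloor j/2\rfloor$. On $\mathbb P^2$, with coordinates
$x_1,x_2,x_3$, consider
\begin{equation}\label{monad}
\mathcal O(-1)^{\mathsf W}\xrightarrow{\ \varphi\ }
\bigoplus_vC_v\otimes\mathcal O\xrightarrow{\ \psi\ }\mathcal O(1)^{\mathsf B}.
\end{equation}
Here $\varphi(w)=\sum_px_p\,\partial_{w+\mathbf e_p}w$, and on $C_v$ the map
$\psi$ replaces $b=v+\mathbf e_q$ by $x_qb$. The two endpoints of an edge give
opposite contributions, so $\psi\varphi=0$. The complex is equivariant for the
torus, and the summand indexed by $u$ has weight $u$.

At the $p$-th coordinate point, $\varphi$ sends different triangles $w$ to
different summands. The images are nonzero because there is no $60^\circ$
corner. For the same reason $\psi$ is surjective there. The locus where either
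property fails is closed and torus invariant, so it is empty, in every
characteristic. Hence the middle cohomology $\mathcal E$ of \eqref{monad} is a
vector bundle on $\mathbb P^2_\Z$. Let $V$ be its fibre at $(1:1:1)$.

(i) At $(1:1:1)$ we filter the complex by the subcomplexes spanned by the
summands with $u_p\geq k$. The associated graded complex is \eqref{monad} at
the point with $x_p=0$ and the other coordinates $1$. So each graded piece has
cohomology only in the middle, and this cohomology is free. We obtain a
filtration $F_p^k$ of $V$ whose graded ranks are Euler characteristics.

To compute the rank for $\ell=\{u_p=k\}$, let each triangle with an edge on
$\ell$ contribute $-\frac12$ at both ends of that edge. Add to this the rank of
each sector at a point of $\ell$. Interior points and $180^\circ$ sectors then
contribute $0$. A corner contributes $\frac12$ if one of its sides lies on
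$\ell$, contributes $1$ if it is a $240^\circ$ corner bisected by $\ell$, and
contributes $0$ otherwise. The total is $m_\ell$. Weighting the Euler
characteristics by $k$ and summing over $p$ and $k$ gives
$\sum m_\ell\lambda_\ell=|\mathsf W|-|\mathsf B|=0$.

(ii) On the torus, trivialise the summand indexed by $u$ by the monomial $x^u$.
Then $\varphi$ and $\psi$ become constant. By the exactness found in (i),
$\mathcal E$ becomes the sheaf of rational $V$-valued functions whose
coefficient of $x_p^{-k}$ along $x_p=0$ lies in $F_p^k$.

We may assume that the field is algebraically closed. An endomorphism of $V$
which preserves the filtrations gives an equivariant endomorphism of
$\mathcal E$ in codimension one, and hence everywhere. Its lift to
\eqref{monad} is unique, and therefore equivariant. So the lift preserves each
$C_v$ and acts on each triangle by a scalar. As it commutes with the maps
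$\partial_v$, adjacent triangles have the same scalar. Since $R$ is connected,
the endomorphism is a scalar.

(iii) Restrict \eqref{monad} to the line $x_p=t_p$ over $\Z[\omega]$, and twist
by $\mathcal O(-1)$. The only nonzero cohomology groups of the three terms are
$H^1(\mathcal O(-2))^{\mathsf W}$ and $H^0(\mathcal O)^{\mathsf B}$. So
$H^1(\mathcal E(-1))$ is the cokernel of the connecting map between them. The
\v Cech complex shows that this map is
$\pm\psi(z_1,z_2,z_3)\,\varphi(1,1,1)$. Its entry at
$b=w+\mathbf e_p+\mathbf e_{p+1}$ is $\pm\sigma(w,b)(z_{p+1}-z_p)$. All tilings
use the same number of lozenges of each kind, because the sum of the vectors
$b-w$ is fixed. Hence the determinant is a unit times $M(R)$.

On the same line, let $\mathcal E^+=\mathcal E+V\otimes\mathcal O$. Then
$H^1(\mathcal E^+(-\infty))=0$, and $\Delta$ is the map
$H^0(\mathcal E^+(-\infty))\to H^0(\mathcal E^+/\mathcal E)$. So the cokernel
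of $\Delta$ is also $H^1(\mathcal E(-1))$. The matrix $\Delta$ is square by
(i). Square matrices over $\Z[\omega]$ with isomorphic cokernels have the same
determinant up to a unit, and the units have absolute value $1$.

(iv) Regard $\sigma$ as a local system on $\bar R$. If we remove the open white
triangles, the rest retracts onto the union of $\partial_wR$ and the graph
which joins the centre of each black triangle to its vertices. For a sector at
a point of $\partial_wR$, the module $C_v$ contains all combinations of the
black triangles of the sector. Otherwise it contains exactly those with
boundary zero at $v$. Thus, at $(1:1:1)$, the kernel of $\psi$ is the group of
relative cycles of the graph. The image of $\varphi$ is spanned by the
boundaries of the white triangles. Hence
\[V=H_1(\bar R,\partial_wR;\sigma).\]
Every lattice edge of $\bar R$ lies in a black triangle or in $\partial_wR$. So
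$F_p^k$ consists of the classes of the relative cycles in $\{u_p\geq k\}$. This
description depends only on the shape.
\end{proof}

\section{Reduction of the determinant}

We first rewrite the moves. Consider three lists of lengths $r_1,r_2,r_3$, in
any order. Take the star-shaped tree with \emph{nodes} $(p,i)$,
$1\leq i\leq r_p$, where $(p,i)$ is joined to $(p,i+1)$ and the three nodes
$(p,1)$ are identified with one central node $0$. Put
\[\alpha_{p,i}=\sum_{j\geq i}m_{p,j},\qquad n_0=\sum_p\lambda_{p,1},\qquad
n_{p,i}=\lambda_{p,i}-\lambda_{p,i-1}\quad(i\geq2).\]
Then $\alpha_0=d$, and the vector $n$ records the positions up to translation.
From now on, $u$ and $v$ denote nodes. With
$c_v=2\alpha_v-\sum_{u\sim v}\alpha_u$ we have
\begin{equation}\label{invariants}
n\cdot\alpha=\sum_\ell m_\ell\lambda_\ell=0,\qquad
\sum_v\alpha_vc_v=\sum_\ell m_\ell^2-d^2=2-2g.
\end{equation}
Move (K) belongs to $v=0$, and the moves (S) belong to the other nodes. Each of
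them records $\HH(|n_v|)^{c_v}$ and applies the reflection
\[s_v\colon\quad\alpha_v\mapsto\alpha_v-c_v,\qquad n_v\mapsto-n_v,\qquad
n_u\mapsto n_u+n_v\quad(u\sim v).\]
Both expressions in \eqref{invariants} are invariant under $s_v$.

\subsection{Deformation and reflection of the flags}
Let $S$ be the ring of formal power series over $\Z[\omega]$ in a system of
coordinates on the lattice $\{x:x\cdot\alpha=0\}$. Let $\eps_v\in S$ be the
linear form $x\mapsto x_v$. We let $\eps$ transform under $s_v$ in the same way
as $n$. At every stage, the only linear relation among the $\eps_v$ is
$\eps\cdot\alpha=0$. Let $K$ be the fraction field of the corresponding power
series ring over $\Q(\omega)$. We write $\doteq$ for equality up to a unit of
$S$.

\begin{defin}
A \emph{system} $X$ consists of free $S$-modules $X_v$ of rank $\alpha_v$ and
maps
\[a_{p,i}\colon X_{p,i}\to X_{p,i-1},\qquad b_{p,i}\colon X_{p,i-1}\to X_{p,i}
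\qquad(i\geq2)\]
such that $Q_vP_v=\eps_v$ for all $v$. Here $W_v=\bigoplus_{u\sim v}X_u$. The
map $P_v\colon X_v\to W_v$ collects the maps leaving $v$. The map
$Q_v\colon W_v\to X_v$ collects the maps entering $v$, with a minus sign on
$b$.

For a field $\Bbbk$ over $\Z[\omega]$, let $X_\Bbbk$ be obtained by setting
$\eps=0$ and extending scalars. We call $X$ \emph{good} for $n$ if every
$X_\Bbbk$ has only scalar endomorphisms, and $n\cdot\dim U\leq0$ for every
subrepresentation $U$ of $X_{\Q(\omega)}$.

We say that $X'$ is \emph{the reflection of $X$ at $v$} if the two systems
agree away from $v$, we have $P'_vQ'_v=P_vQ_v-\eps_v$, and
\begin{equation}\label{exact}
0\longrightarrow X_v\xrightarrow{\ P_v\ }W_v\xrightarrow{\ Q'_v\ }X'_v
\longrightarrow0
\end{equation}
is exact.
\end{defin}

These are the modules and reflection functors of Crawley-Boevey and
Holland~\cite{CBH}. The next two lemmas are integral versions of standard facts
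about them; compare~\cite{CB}.

\begin{lem}\label{start}
List the side lines of $R$ by increasing position. Put
$X_{p,i}=F_p^{\lambda_{p,i}}\otimes S$, and let the maps $a$ be the inclusions.
There are maps $b$, linear in $\eps$, which make $X$ a good system. They can be
chosen to depend only on the shape of $R$. Moreover $g\geq0$.
\end{lem}

\begin{proof}
Under the trace pairing, the $\Z$-linear map $b\mapsto(Q_vP_v)_v$ is the
transpose of the map $(\phi_v)_v\mapsto(\phi a-a\phi)_a$. By
Proposition~\ref{flags}(ii), the latter has a one-dimensional kernel over every
field. So the cokernel of the former is $\Z$, and its image consists of all
tuples with total trace zero. Since $\eps\cdot\alpha=0$, we can solve for $b$.
The ranks of the source and the target of the second map differ by
$\frac12\sum\alpha_vc_v=1-g$. Hence $1-g\leq1$.

Restricting \eqref{Delta} to a subrepresentation $U$ gives a map whose source
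and target differ in dimension by $n\cdot\dim U$. Its kernel lies in the kernel
of $\Delta$, which is zero because $M(R)>0$. So $n\cdot\dim U\leq0$.
\end{proof}

\begin{lem}\label{step}
Let $X$ be good for $n$. Suppose that $c_v>0$ and $\sum_u\alpha_u>1$. Then
there is a system $X'$, good for $s_vn$, such that either
\begin{itemize}
\item[(i)] $n_v\geq0$ and $X'$ is the reflection of $X$ at $v$, or
\item[(ii)] $n_v\leq0$ and $X$ is the reflection of $X'$ at $v$.
\end{itemize}
The system $X'$ does not depend on $n$.
\end{lem}

\begin{proof}
We omit the index $v$ from $P$, $Q$ and $W$. In $X_\Bbbk$ we have $QP=0$ and
$2\dim X_v>\dim W$. So it is impossible that $P$ is injective and $Q$ is
surjective. If both properties failed, a map $\operatorname{coker}Q\to\ker P$
would give an endomorphism of rank one, which is not a scalar. So exactly one
property holds. The one which fails over $\Q(\omega)$ fails over every $\Bbbk$,
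and hence the other holds over every $\Bbbk$.

Suppose that $P$ is always injective. Then its cokernel $X'_v$ over $S$ is
free. Let $Q'$ be the projection, and define $P'$ by $P'Q'=PQ-\eps_v$. In the
other case let $P'$ be the inclusion of the free module $X'_v=\ker Q$, and
define $Q'$ by the same equation. In both cases $Q'P'=-\eps_v$. The diagonal
blocks of the equation show that the relation at each neighbour changes by
$+\eps_v$. So $X'$ is a system.

At $\eps=0$ we have $P'Q'=PQ$. By \eqref{exact}, an endomorphism of either
system is determined by its components away from $v$, and these extend to an
endomorphism of the other system. So $X'_\Bbbk$ has only scalar endomorphisms.

In the first case $X_{\Q(\omega)}$ has a one-dimensional quotient at $v$, so
$n_v\geq0$. In the second case it has a one-dimensional subrepresentation at
$v$, so $n_v\leq0$. Let $U'$ be a subrepresentation of $X'_{\Q(\omega)}$, and
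put $W_U=\bigoplus_{u\sim v}U'_u$. Replace $U'_v$ by $U_v=P^{-1}(W_U)$ in the
first case and by $U_v=Q(W_U)$ in the second. This gives a subrepresentation
$U$ of $X_{\Q(\omega)}$. The number $\delta=\dim U_v+\dim U'_v-\dim W_U$ is
nonnegative in the first case and nonpositive in the second. Therefore
$(s_vn)\cdot\dim U'=n\cdot\dim U-n_v\delta\leq0$.
\end{proof}

\subsection{The deformed determinant}
Let $X$ be a system with $d\geq1$. We extend scalars to $K$ and now write
$V=X_0\otimes K$. Put
\[A_p=a_{p,2}b_{p,2},\qquad e_{p,i}=\eps_{p,2}+\dots+\eps_{p,i},\qquad
e_{p,1}=0.\]
Then $A_1+A_2+A_3=\eps_0$. As $d\geq1$, the differences $e_{p,i}-e_{p,j}$,
$i\neq j$, are nonzero linear forms.

Fix $p$ and drop it from the notation. We claim that $b_ia_i$ is diagonalisable
with eigenvalues among the $e_{i-1}-e_j$, $j\geq i$. This follows by descending
induction from $b_ia_i=a_{i+1}b_{i+1}-\eps_i$, because the invertibility of
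$b_{i+1}a_{i+1}$ gives $X_i=\ker b_{i+1}\oplus\operatorname{im}a_{i+1}$. In
particular, the maps $a$ are injective and all multiplicities are nonnegative.
We regard the maps $a$ as inclusions. The same induction shows that
\[X_{p,i}\otimes K=\bigoplus_{j\geq i}V_{p,j},\qquad b_{p,i+1}=A_p+e_{p,i},\]
where $V_{p,j}$ is the eigenspace of $A_p$ for $-e_{p,j}$. It has dimension
$m_{p,j}$.

By a \emph{volume} on a vector space we mean a nonzero element of its top
exterior power. On the zero space this is a nonzero scalar, and such scalars
are counted in all determinants below. Each module $X_v$ has a volume
$\vol X_v$ which is unique up to a unit of $S$. We give $V_{p,i}$ the volume
$\vol X_{p,i}/\vol X_{p,i+1}$, where $X_{p,r_p+1}=0$. We also add an index
$\ell=\infty$ with $V_\infty=V$, $m_\infty=d$ and volume $\vol X_0$.

Consider the operator
\[\nabla=\frac{d}{dt}+\sum_p\frac{A_p}{t_p}\qquad\text{on}\qquad
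\mathcal M=V\otimes K[t,t_1^{-1},t_2^{-1},t_3^{-1}].\]
No two eigenvalues of $A_p$ differ by a nonzero integer. So there are unique
formal series $g_p=1+O(t_p)$ and $g_\infty=1+O(1/t)$ which conjugate $\nabla$
to $d/dt+A_p/t_p$ and to $d/dt+\eps_0/t$, respectively. For $k\in\Z$ put
\[V_{\ell,k}=t_p^{-k}g_pV_\ell\quad(\ell=(p,i)),\qquad
V_{\infty,k}=t^{k-1}g_\infty V,\]
with the volumes of $V_\ell$. Then
\begin{equation}\label{eigen}
t_p\nabla=-(e_\ell+k)\ \text{ on }V_{\ell,k},\qquad
\nabla t=\eps_0+k\ \text{ on }V_{\infty,k}.
\end{equation}
Expansion at the four points embeds $\mathcal M$ in
$\widehat{\mathcal M}=\bigoplus_pV((t_p))\oplus V((1/t))$. For an integer
vector $\nu=(\nu_\ell)$, let $L^\nu=\prod_\ell\prod_{k\leq\nu_\ell}V_{\ell,k}$.
By partial fractions, $\widehat{\mathcal M}=\mathcal M\oplus L^0$. So an
element of $\mathcal M$ is determined by its \emph{principal part}, that is, by
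its components with $k\geq1$.

If $\sum m_\ell\nu_\ell=0$, let $\tau(\nu)$ be the determinant of the map
\[\bigoplus_\ell\bigoplus_{1\leq k\leq\nu_\ell}V_{\ell,k}\longrightarrow
\bigoplus_\ell\bigoplus_{\nu_\ell<k\leq0}V_{\ell,k}\]
which takes the element of $\mathcal M$ with a given principal part and reads
off the indicated components. This is a discrete tau function in the sense
of~\cite{JM,AB}.

We use the convention
$\prod_{k=1}^{n}\gamma_k=\prod_{k=n+1}^0\gamma_k^{-1}$ for $n<0$. If the volume
of $V_{\ell,k}$ is multiplied by $\gamma_k$, then
\begin{equation}\label{rescale}
\tau(\nu)\ \text{ is multiplied by }\ \prod_{k=1}^{\nu_\ell}\gamma_k .
\end{equation}
The definition of $\tau$, and the next lemma, apply to any subspace which is
complementary to $L^0$ in a graded space with volumes.

\begin{lem}\label{shift}
Up to sign, $\tau$ depends only on $\mathcal M$, the subspaces $L^\nu$ and the
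volumes on their successive quotients. Suppose that an automorphism of
$\widehat{\mathcal M}$ preserves $\mathcal M$, maps each $L^\nu$ onto
$L^{\nu+\mu}$, and has unit determinant on these quotients. Then
$\tau(\nu+\mu)\doteq\tau(\mu)\tau(\nu)$.
\end{lem}

\begin{proof}
Take $\rho$ large. Up to sign, $\tau(\nu)$ is the ratio of the determinants of
the projections of $\mathcal M\cap L^\rho$ to $L^\rho/L^\nu$ and to
$L^\rho/L^0$. The automorphism turns this ratio into
$\tau(\nu+\mu)/\tau(\mu)$, up to a unit.
\end{proof}

In particular, adding scalars to the $A_p$ does not change $\tau$, since it
only multiplies the series $g$ by scalar series with constant term $1$. The
lemma also applies to multiplication by $t_p$. In that case $\mu$ is $-1$ in
direction $p$, is $+1$ at $\infty$, and is $0$ elsewhere. The value $\tau(\mu)$
is the determinant of $V\to\bigoplus_iV_{p,i}$, which is $\pm1$.

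Let $\tau(X,n)$ be the value of $\tau$ at $\nu_{p,i}=\lambda_{p,i}$,
$\nu_\infty=0$. By what we have just seen, it agrees up to a unit with the
value at
\begin{equation}\label{normalised}
\nu_{p,i}=\lambda_{p,i}-\lambda_{p,1},\qquad\nu_\infty=n_0 .
\end{equation}
For $n\in\Z$ we define a deformed hyperfactorial by
$G(x;n)=\prod_{k=1}^n(x+1)_{k-1}$, where $(y)_j=\Gamma(y+j)/\Gamma(y)$. It
satisfies
\begin{equation}\label{G}
G(0;n)=\HH(n)\quad(n\geq0),\qquad G(-x;-n)=\pm x^nG(x;n).
\end{equation}
Finally, put
\[T(X,n)=\tau(X,n)\prod_p\prod_{i<j}
G(e_{p,j}-e_{p,i};\,\lambda_{p,j}-\lambda_{p,i})^{m_{p,j}}.\]

\begin{lem}\label{special}
For the system of Lemma~\ref{start}, $T(X,n)$ is a power series in $\eps$. Its
constant term has absolute value
\[M(R)\prod_p\prod_{i<j}\HH(\lambda_{p,j}-\lambda_{p,i})^{m_{p,j}}.\]
\end{lem}

\begin{proof}
The $A_p$ vanish at $\eps=0$. The recursion for the coefficients of $g_p$ only
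inverts the operators $j+\operatorname{ad}A_p$ with $j\geq1$. So $g_p$ is a
power series in $\eps$ which equals $1$ at $\eps=0$. The positions are
increasing, and so $\bigoplus_{\lambda_{p,i}\geq k}V_{p,i}=F_p^k\otimes K$,
with its integral volume. Hence $\tau(X,n)$ specialises to a unit times
$\det\Delta$. Now apply Proposition~\ref{flags}(iii).
\end{proof}

The following identity is the key step. We prove it in the next two
subsections.

\begin{prop}\label{key}
Let $X'$ be the reflection of $X$ at $v$, and suppose that $d,d'\geq1$. Then
\[T(X,n)\doteq G(\eps_v;n_v)^{c_v}\;T(X',s_vn).\]
\end{prop}

\subsection{Reflection at an outer node}
Let $v=(p,i)$ with $i\geq2$, and drop $p$ from the notation. We have
$W_v=X_{i-1}\oplus X_{i+1}$, and the defining equations give
\[P_vx=\bigl(x,(A+e_i)x\bigr),\qquad a'_iQ'_v(y,z)=z-(A+e_i)y.\]
The space $V$ is unchanged, and $A$ changes at most by a scalar. The
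eigenspaces $V_{i-1}$ and $V_i$ exchange their places in the list, together
with their positions. So only their volumes can affect $\tau$.

Decompose \eqref{exact} into eigenspaces. The part $V_i$ maps identically from
$X_i$ to $X_{i-1}$. The part $V_{i-1}$ maps from $X_{i-1}$ to $X'_i$ by the
scalar $-\eps_v$. The rest has determinant $\pm1$. Hence
\[\vol X_i\cdot\vol X'_i\doteq
\eps_v^{m_{i-1}}\vol X_{i-1}\cdot\vol X_{i+1}.\]
So the volume of $V_{i-1}$ is multiplied by $\eps_v^{m_{i-1}}$, and the volume
of $V_i$ is divided by it. By \eqref{rescale},
\[\tau(X',s_vn)\doteq\eps_v^{-m_{i-1}n_v}\,\tau(X,n).\]
In the product which defines $T$, only the factor $G(\eps_v;n_v)^{m_i}$
changes. It becomes $G(-\eps_v;-n_v)^{m_{i-1}}$. Since $c_v=m_i-m_{i-1}$,
Proposition~\ref{key} follows in this case from \eqref{G}.

\subsection{Reflection at the central node}
Now let $v=0$, and write $W=W_0\otimes K$, $P=P_0$ and $Q=Q_0$. We have
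$\eps_0\neq0$ because $W\neq0$. We use the idea, familiar from
\cite{Har,Boa}, that the two differential equations have essentially the same
Fourier transform. Call $\ell=(p,i)$ \emph{ordinary} if $i\geq2$.

\smallskip
\emph{Step 1: discarding the first lines.} Let $\mathcal N\subset\mathcal M$
consist of the functions which have no principal part at the three indices
$(p,1)$. By \eqref{eigen} it is stable under $t$ and $\nabla$. Let $N_0$ be the
part of $\widehat{\mathcal M}$ belonging to the ordinary indices, and let
$N_\infty=V((1/t))$. Then $\mathcal N$ projects isomorphically onto a
complement of $L^0$ in $N_0\oplus N_\infty$. Since $\nu_{p,1}=0$ in
\eqref{normalised}, we may compute $\tau(X,n)$ in this smaller space.

On this space $\nabla$ is invertible. We define new volumes by transporting
those of $V_{\ell,1}$ and $V_{\infty,0}$ with the powers of $\nabla$. For $y$
in $V_\ell$ or in $V$, respectively, \eqref{eigen} gives
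\[\nabla^{k-1}(t_p^{-1}g_py)=\pm(e_\ell+1)_{k-1}\,t_p^{-k}g_py,\qquad
\nabla^{-k}(t^{-1}g_\infty y)=\frac{t^{k-1}g_\infty y}{(\eps_0)_k}.\]
By \eqref{rescale}, the determinant with respect to the new volumes is
\begin{equation}\label{new}
\theta\doteq\tau(X,n)\;\eps_0^{-dn_0}\,G(\eps_0;n_0)^{-d}
\prod_{\ell\text{ ordinary}}G(e_\ell;\nu_\ell)^{m_\ell}.
\end{equation}
For $X'$ we have $\eps'_0=-\eps_0$, $n'_0=-n_0$, $e'_\ell=e_\ell+\eps_0$ and
$\nu'_\ell=\nu_\ell+n_0$. Using \eqref{G}, the corresponding determinant is
\begin{equation}\label{newprime}
\theta'\doteq\tau(X',s_0n)\;G(\eps_0;n_0)^{-d'}
\prod_{\ell\text{ ordinary}}G(e'_\ell;\nu'_\ell)^{m_\ell}.
\end{equation}

\emph{Step 2: a common space.} For $w=(w_p)\in W$ put
$f_w=\sum_pa_{p,2}w_p/t_p\in\mathcal N$ and $Zw=(z_pw_p)$. Then
\begin{equation}\label{fw}
tf_w=f_{Zw}+Qw,\qquad\nabla y=f_{Py}\quad(y\in V).
\end{equation}
Let $\mathcal F=W[\xi,\xi^{-1}]$, and define
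$\iota\colon\mathcal F\to N_0\oplus N_\infty$ by $\xi^kw\mapsto\nabla^kf_w$. By
\eqref{fw}, the map $\iota$ carries the operator
\[\hat t=Z+\xi^{-1}PQ-\frac{d}{d\xi}\]
to multiplication by $t$. Define $\iota'$ in the same way for $X'$. As
$P'Q'=PQ-\eps_0$, it carries $\hat t-\eps_0\xi^{-1}$ to multiplication by $t$.

Leading terms show that $\iota$ and $\iota'$ extend to isomorphisms
$N_0\cong W((\xi^{-1}))\cong N'_0$, under which $L^0$ corresponds to
$\xi^{-1}W[[\xi^{-1}]]$. For $\ell=(p,i)$, the space $V_{\ell,k}$ is the kernel
of $t_p\nabla+e_\ell+k$ on all of $N_0$. Indeed, at the other two points this
operator raises the order of the pole. In terms of $\xi$ it is the same
operator as $t_p\nabla'+e'_\ell+k$. So $V_{\ell,k}$ is identified with
$V'_{\ell,k}$. The volumes agree for $k=1$, where both spaces are the same
subspace of $W$ to leading order. Hence the new volumes agree for all $k$.

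At infinity, the leading terms of $\iota w$ and $\iota'w$ are $Qw/t$ and
$Q'w/t$. From \eqref{exact} and $QP=\eps_0$ we obtain
\begin{equation}\label{QQ}
\det\bigl((Q,Q')\colon W\to V\oplus V'\bigr)\doteq\eps_0^d .
\end{equation}
So $(\iota,\iota')$ extends to an isomorphism
$W((\xi))\cong N_\infty\oplus N'_\infty$, under which $L^0$ corresponds to
$W[[\xi]]$. Altogether, $\mathcal F$ is a complement of $L^0$ in
\[N_0\oplus N_\infty\oplus N'_\infty\cong W((\xi^{-1}))\oplus W((\xi)).\]
With the new volumes it therefore has a tau function
$\tau_{\mathcal F}\bigl((\nu_\ell),\nu_\infty,\nu'_\infty\bigr)$.

\smallskip
\emph{Step 3: recovering $\mathcal N$.} Let $\mathcal F^+\subset\mathcal F$
consist of the elements with no principal part in $N'_\infty$. It contains
$W[\xi]$. On $V'_{\infty,k}$ the operator $\hat t$ acts as
$\nabla'^{-1}(\nabla't+\eps_0)=k\nabla'^{-1}$. So it kills $V'_{\infty,0}$ and
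otherwise raises $k$ by one. Hence $\mathcal F^+$ is stable under $\hat t$.

It follows that $\iota(\mathcal F^+)$ contains the $K[t]$-module generated by
the functions $\nabla^kf_w$ with $k\geq0$. This module is all of $\mathcal N$.
Its elements realise all principal parts in $N_0$, and it contains all
polynomials by \eqref{fw}. Both $\mathcal F^+$ and $\mathcal N$ map bijectively
onto the principal parts in $N_0\oplus N_\infty$. Therefore
$\iota(\mathcal F^+)=\mathcal N$. The same argument applies to $X'$, and we
conclude that
\[\theta\doteq\tau_{\mathcal F}\bigl((\nu_\ell),n_0,0\bigr),\qquad
\theta'\doteq\tau_{\mathcal F}\bigl((\nu_\ell+n_0),0,-n_0\bigr).\]

\emph{Step 4: comparison.} Multiplication by $\xi$ satisfies the hypotheses of
Lemma~\ref{shift} with $\mu=\bigl((1),-1,-1\bigr)$. The value
$\tau_{\mathcal F}(\mu)$ is the determinant \eqref{QQ}. Hence
$\theta'\doteq\eps_0^{dn_0}\theta$. When we insert \eqref{new} and
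\eqref{newprime}, the powers of $\eps_0$ cancel, and we obtain
\[\tau(X,n)\prod_{\ell}G(e_\ell;\nu_\ell)^{m_\ell}\doteq
G(\eps_0;n_0)^{d-d'}\,\tau(X',s_0n)\prod_{\ell}G(e'_\ell;\nu'_\ell)^{m_\ell}.\]
The two products are the factors with $i=1$ in the definition of $T$. The
factors with $i\geq2$ are the same for both systems, and $d-d'=c_0$. This
completes the proof of Proposition~\ref{key}.\qed

\section{Reduction to a terminal system and proof of the theorems}

Start with the lists in order of increasing position, and with the system $X$
of Lemma~\ref{start}. Moves of type (S) bring the lists into the order
prescribed in the introduction. From there we run the procedure. At each move,
Lemma~\ref{step} supplies a new good system.

The number $d$ stays positive. Suppose that a move (K) gave $d'=0$. The new
system has only scalar endomorphisms, so it would be supported on a single arm
$p$ of the star. Then $d=\operatorname{rank}W_0=\alpha_{p,2}$, that is,
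$m_{p,1}=0$. This is impossible, because $m_{p,1}$ was the largest multiplicity
in its list. As we saw in Section~3.2, it follows that the multiplicities stay
nonnegative. Each move decreases $\sum\alpha_v$, so the procedure terminates.
Let $X^*$, $\alpha^*$ and $n^*$ be the final data.

In case (i) of Lemma~\ref{step}, Proposition~\ref{key} produces the factor
$G(\eps_v;n_v)^{c_v}$ with $n_v\geq0$. In case (ii) we apply it with the roles
of $X$ and $X'$ exchanged. This produces $G(-\eps_v;-n_v)^{c_v}$ with
$n_v\leq0$. Thus
\begin{equation}\label{final}
\frac{T(X,n)}{\prod_{\text{moves}}G(\pm\eps_v;|n_v|)^{c_v}}\doteq T(X^*,n^*).
\end{equation}
By Lemma~\ref{special} and \eqref{G}, the left-hand side is a power series in
$\eps$. The initial sorting swaps a pair $i<j$ exactly if $m_{p,i}<m_{p,j}$.
Its factors therefore turn the exponent $m_{p,j}$ in Lemma~\ref{special} into
$\min(m_{p,i},m_{p,j})$. Comparing with \eqref{Pi}, we see that the constant
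term of \eqref{final} has absolute value $M(R)/\Pi(R)$. Units of $S$ do not
affect this absolute value.

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Lemma~\ref{start} that $g\geq0$. If $g=0$, then \eqref{invariants}
shows that some $c_v$ is positive at every stage. So the procedure can only
stop with sorted lists and $d=1$. Then $X^*_0$ has rank one, all other $X^*_v$
are zero, and $n^*_0=0$. By \eqref{normalised}, $T(X^*,n^*)$ is an empty
determinant with unit volumes. So it is a unit, and $M(R)=\Pi(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By Lemmas~\ref{start} and \ref{step}, we may use the same systems $X$ and $X^*$
for all regions of the same shape. In the final lists, the entries of
multiplicity zero come last. Their modules are zero and their volumes are
units. So, up to a unit, $T(X^*,n^*)$ depends only on the $n^*_v$ with
$\alpha^*_v>0$. These are the reduced parameters, and the first claim follows
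from \eqref{final}.

Let $r$ be the number of final entries of positive multiplicity. There are
$r-2$ reduced parameters, and they satisfy $n^*\cdot\alpha^*=0$. So at most
$r-3$ of them are independent. If $g=0$, then $r=3$.

Let $g\geq1$. Number the directions so that the largest final multiplicities
satisfy $\mu_1\geq\mu_2\geq\mu_3$. Since no move applies,
$d\geq\mu_1+\mu_2+\mu_3$. We rewrite \eqref{invariants} as
\[2g-2=d\,(d-\mu_1-\mu_2-\mu_3)+\sum_{p,i}m_{p,i}(\mu_p-m_{p,i}).\]
Call an entry \emph{small} if $0<m_{p,i}<\mu_p$. A small entry contributes at
least $\mu_p-1\geq1$ to the sum. We distinguish four cases.
\begin{itemize}
\item If $d>\mu_1+\mu_2+\mu_3$, then $d\leq2g-2$. In the remaining cases we
have $d=\mu_1+\mu_2+\mu_3$.
\item If direction $1$ has a small entry, then $d\leq3\mu_1\leq6g-3$.
\item If it has none, then $d\in\{2\mu_1,3\mu_1\}$, and so $d\leq4\mu_2$. If
direction $2$ has a small entry, this gives $d\leq8g-4$.
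\item Otherwise $(d/\mu_1,d/\mu_2,d/\mu_3)$ is $(3,3,3)$, $(2,4,4)$ or
$(2,3,6)$. Then $r\leq11+(2g-2)$.
\end{itemize}
Since $r\leq3d$, we have $r-3\leq24g$ in all cases. For $g=1$ only the last
case can occur, and then $r-3\leq8$.
\end{proof}

\end{document}
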